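# The site-bond percolation threshold on cubic lattices of high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The critical curve of site-bond percolation is derived for the simple, face centered and body centered cubic lattices of high dimension, with error bounds that are uniform along the curve. We prove that the hyperbola of Tarasevich and van der Marck is asymptotically exact on all three families, and that the Yanuka–Englman line is not. On the simple cubic lattice we obtain an expansion to all orders and the leading correction to the hyperbola. We also show that no equation in the two pure thresholds can hold for all lattices.

## 1. Introduction

In site-bond percolation each site of a lattice is open with probability $p_s$ and each bond with probability $p_b$, all independently. The system percolates if there is an infinite path of open sites and open bonds. The critical curve in the $(p_b,p_s)$ plane joins $(p_{cb},1)$ to $(1,p_{cs})$, where $p_{cb}$ and $p_{cs}$ are the pure thresholds. By a theorem of Hammersley [1], the product $p_sp_b$ is a non-decreasing function of $p_b$ along this curve, so that
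$$p_{cb}\le p_sp_b\le p_{cs}. \tag{1}$$

Yanuka and Englman [2] proposed the approximation
$$\frac{\log p_s}{\log p_{cs}}+\frac{\log p_b}{\log p_{cb}}=1. \tag{2}$$
Tarasevich and van der Marck [3] simulated lattices in two to five dimensions and found their data below this line. They obtained a better fit with the hyperbola
$$p_b(p_s+A)=B,\qquad A=\frac{p_{cb}-p_{cs}}{1-p_{cb}},\qquad B=p_{cb}\frac{1-p_{cs}}{1-p_{cb}}. \tag{3}$$
They also suggested that the pure thresholds determine the whole curve, and left the true law as an open problem.

Chayes and Schonmann [4] later proved general inequalities for the curve. For the honeycomb lattice, very accurate approximations were found by Ziff and Gu and by Scullard, Jacobsen and Ziff [5].

In high dimensions, attention has gone to the two ends of the curve. Non-rigorous series exist for the simple cubic [6] and face centered cubic [7] lattices. On the simple cubic lattice, Hara and Slade proved three terms for $p_{cb}$, and van der Hofstad and Slade proved that this expansion exists to all orders [8]. Heydenreich and Matzke [9] proved three terms for $p_{cs}$. Dickson and Heydenreich [10] treated the random connection model, a continuum relative of site-bond percolation. These proofs use the lace expansion. We know of no expansion, rigorous or not, for the lattice curve between its ends.

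This leaves open why Eq. (3) works and what its error is. In Section 2 we derive the whole curve, without the lace expansion. In Section 3 we use the result to test Eqs. (2) and (3) and to correct the latter. We also disprove the suggestion that the pure thresholds fix the curve.

## 2. Analytical results

We write $s=p_s$, $b=p_b$ and $u=sb$. The lattices are generated by the steps in $\{0,\pm1\}^d$ with exactly one, two or $d$ non-zero coordinates. They are the simple cubic (sc), face centered cubic (fcc) and body centered cubic (bcc) lattices, with coordination numbers $q=2d$, $2d(d-1)$ and $2^d$.

We say that the critical curve is $u=F(b)+O(\delta)$ if there is a constant $C$, independent of $d$, $s$ and $b$, such that for large $d$ the system percolates when $u>F(b)+C\delta$ and does not when $u<F(b)-C\delta$.

**Theorem 1.** *On the sc lattice, with $\sigma=2d-1$, the critical curve is*
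$$p_sp_b=\frac1\sigma+\frac{3p_b}{2\sigma^2}+\Big(1+\frac{11}2p_b-\frac{11}4p_b^2\Big)\frac1{\sigma^3}+O(\sigma^{-4}). \tag{4}$$
*The expansion continues to every order in $1/\sigma$, and its coefficients are polynomials in $p_b$ with rational coefficients. On the fcc and bcc lattices the curves are, respectively,*
$$q\,p_sp_b=1+\frac{2p_b}{d}+O(d^{-2}),\qquad q\,p_sp_b=1+\frac{3p_b}2\Big(\frac34\Big)^d+O\big((5/8)^d\big). \tag{5}$$

The ends of the curve provide checks. At $p_b=1$, Eq. (4) gives $\sigma^{-1}+\frac32\sigma^{-2}+\frac{15}4\sigma^{-3}$, as in [9]. At $p_s=1$ it gives $\sigma^{-1}+\frac52\sigma^{-3}$, as in [8]. For the fcc lattice we get $p_{cs}=q^{-1}+d^{-3}+O(d^{-4})$, in agreement with the series of [7]. None of these results is used below.

The proof shows that the curve is located, to any order, by the ratio of the mean sizes of two consecutive shells of a cluster at a *fixed* chemical distance. This reduces the problem to counting finitely many graphs. Chemical shells were used to study the hypercube by van der Hofstad and Nachmias [11]. Our passage to an infinite cluster uses sprinkling in the manner of Grimmett and Marstrand [12], and a projection on two coordinates as in Alon, Benjamini and Stacey [13]. The Harris and BK inequalities and the exact planar thresholds can be found in [14].

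### 2.1. Chemical shells

Throughout, $d$ is large and $\frac12\le qu\le2$. Constants may depend on integers that are held fixed, but not on $d$, $s$ or $b$. Paths are self-avoiding, while walks need not be. Sites and bonds are together called *elements*.

Let $w_j(x)$ be the probability that simple random walk from $0$ is at $x$ after $j$ steps, and let $\|w_j\|=\max_x w_j(x)$. On the sc and fcc lattices, a closed walk that uses an axis uses it at least twice, so $w_j(0)=O(q^{-j/2})$. On the bcc lattice $w_{2j}(0)=[\binom{2j}{j}4^{-j}]^d$, and there are no odd closed walks. Also $\|w_{2j}\|=w_{2j}(0)$ by the Cauchy–Schwarz inequality. Hence in all three cases:

- **(W1)** $q\,w_j(0)=O(q^{-1/3})$ for each fixed $j\ge3$.
- **(W2)** For each fixed $N$ there is a fixed $R\ge1$ with $\|w_R\|\le q^{-N}$.

Let $D(x,y)$ be the length of a shortest open path from $x$ to $y$, with $x$ itself counted as open. Put
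$$S_n(x)=\{y:D(x,y)=n\},\quad t_n(y)=P(y\in S_n(0)),\quad a_n=E|S_n(0)|,\quad \chi_n=\sum_{j\le n}a_j .$$

The *search to depth $n$* from $x$ examines the bonds at the sites with $D(x,\cdot)<n$, and the far ends of the open ones. It determines $S_0(x),\dots,S_n(x)$. After passing $S_n(x)$, a shortest path uses only unexamined elements. Conditioning on the search therefore gives
$$\chi_{n+j}\le\chi_{n-1}+a_n\chi_j,\qquad a_{n+1}\le2a_n,\qquad t_{n+R}(y)\le2^Ra_n\|w_R\|. \tag{6}$$

Two shortest paths from $0$ are disjoint after their last common site. If this site is in $S_j(0)$, condition on the search to depth $j$ and apply the BK inequality. This gives
$$E|S_n(0)|^2\le\sum_{j\le n}a_j\chi_{n-j}^2. \tag{7}$$

### 2.2. The ratio of consecutive shells

**Lemma 1.** *For fixed $n$, $a_n=(qu)^n(1+O(q^{-1/3}))$. For fixed positive integers $k$ and $K$ there is a fixed $L\ge3$ such that*
$$a_{n+1}/a_n=a_{L+1}/a_L+O(q^{-k})$$
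*uniformly over all $n$ with $L\le n\le q^K$ and $\chi_n\le q^K$.*

*Proof.* Order the walks between two sites first by length, and then lexicographically by their steps. Replacing a part of a walk by a smaller one makes the whole walk smaller.

Let $\gamma$ be a simple random walk from $0$, independent of the percolation configuration $\omega$. Let $C[i,j]$ be the event that the segment $\gamma[i,j]$ is the smallest open walk between its ends once its own elements have been opened. This event implies that the segment is a path, and it implies the same event for each subsegment. Given $\gamma$, it is decreasing in $\omega$. With $c_n=P(C[0,n])$ we have
$$a_n=(qu)^nc_n.$$

*Shortcuts.* Suppose that $C[0,h-1]$ holds and $C[0,h]$ fails. Then for some $g<h$ there is a *shortcut*. By this we mean a path from $\gamma_g$ to $\gamma_h$, smaller than $\gamma[g,h]$, whose bonds and interior sites are open in $\omega$ and lie off $\gamma[0,h]$.

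Indeed, if $\gamma_h$ was visited before, take the path of length zero. Otherwise take the smallest walk that violates $C[0,h]$, and let $\gamma_g$ be its last site on $\gamma[0,h-1]$. Its part up to $\gamma_g$ avoids $\gamma_h$, so it equals $\gamma[0,g]$ by minimality and $C[0,h-1]$. The rest is a shortcut.

For $j=h-g$, a shortcut of length zero has probability $w_j(0)\le1/q$. One of length $\ell\ge1$ requires $j+\ell\ge3$, and has probability at most $u^{\ell-1}q^\ell w_{j+\ell}(0)$. By (W1),
$$1-c_n=O(q^{-1/3})\quad\text{for fixed }n. \tag{8}$$
This proves the first statement.

*Loss of memory.* Call $n$ admissible if $n\le q^K$ and $\chi_n\le q^K$. All smaller integers are then admissible too. For admissible $n$ and $i\le n$, let $X_i$ consist of the sites $y$ with $D(\gamma_g,y)\le n$ for some $g\le i$, together with their neighbors. Given $\gamma$, the size $|X_i|$ is increasing in $\omega$. The Harris inequality gives
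$$E\big[|X_i|;\,C[0,i]\big]\le(q+1)(n+1)\chi_n\,c_i .$$

The steps after time $i$ are independent of $X_i$ and $C[0,i]$, and a lattice ball of radius $\ell$ has at most $(q+1)^\ell$ sites. Put $\delta=q^{-k}$. By (W2), for each fixed $\ell$ there is a fixed $R(\ell)$ with
$$P\big(C[0,i],\ \mathrm{dist}(\gamma_{i+R(\ell)},X_i)\le\ell\big)\le\delta c_i , \tag{9}$$
where dist is the lattice distance.

This has two consequences. First, with $R=R(0)$ and $R\le h\le n+1$,
$$P\big((C[0,h-1]\cap C[h-R,h])\setminus C[0,h]\big)\le\delta c_{h-R}. \tag{10}$$
On this event a shortcut starts before time $h-R$, so $\gamma_h\in X_{h-R}$.

Second, let $H$ be an event determined by the events $C[g,h]$ with $i+R(\ell)\le g\le h\le i+R(\ell)+\ell$. Then
$$|P(H\cap C[0,i])-P(H)c_i|\le\delta c_i. \tag{11}$$
To see this, condition on $\gamma[0,i+R(\ell)]$ and on the searches to depth $n$ from $\gamma_0,\dots,\gamma_i$. These determine $X_i$ and $C[0,i]$, and examine only elements in $X_i$ or incident to it. The event $H$ depends on the next $\ell$ steps and on the elements in the ball of radius $\ell$ about $\gamma_{i+R(\ell)}$. If this ball misses $X_i$, the conditional probability of $H$ is $P(H)$. Now apply (9).

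*A recursion.* Put $J=6k$, $i_0=n+1$, $i_1=n$, and
$$i_{j+1}=i_j-R-R(\ell_j),\qquad \ell_j=n+1-i_j+R\qquad(1\le j\le J).$$
The differences $n-i_j$ are fixed, and so is $M=n-i_{J+1}+R$. Suppose $n\ge M$.

Let $F_j$ be the failure of $C[i_j-R,i_{j-1}]$. Let $H_j=F_1\cap\dots\cap F_j$, with $H_0$ the sure event. The numbers $\pi_j=P(H_j)$ do not depend on $n$.

We have $H_{j+2}\subset H_j\cap F_{j+2}$. Apply (11) to $H_j$ and the complement of $F_{j+2}$, starting the walk at time $i_{j+2}-R$. With (8), this gives $\pi_{j+2}=O(q^{-1/3}\pi_j+\delta)$. Hence $\pi_J=O(\delta)$.

By (10), the events $C[0,i_j]$ and $C[0,i_{j+1}]\setminus F_{j+1}$ differ by a set of probability $O(\delta c_{n-M})$. Together with (11), this gives, for $0\le j\le J$,
$$P(H_j\cap C[0,i_j])=\pi_jc_{i_{j+1}}-P(H_{j+1}\cap C[0,i_{j+1}])+O(\delta c_{n-M}).$$
For $j=J$ the left side is therefore $O(\delta c_{n-M})$. The alternating sum over $j<J$ is
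$$c_{n+1}=c_n+\sum_{j=1}^{J-1}(-1)^j\pi_jc_{i_{j+1}}+O(\delta c_{n-M}), \tag{12}$$
and each $\pi_j$ in this sum is $O(q^{-1/3})$.

Let $\rho_n=c_{n+1}/c_n\le1$. By (8), (12) and induction, $\rho_n\ge\frac12$ for all admissible $n$. Dividing (12) by $c_n$ now expresses $\rho_n$, up to $O(\delta)$, as a function of the preceding $M$ ratios. This function does not depend on $n$, and its Lipschitz constant on $[\frac12,1]^M$ is $O(q^{-1/3})$.

Let $o_t$ be the oscillation of $\rho_n$ over admissible $n\ge t$. Then $o_{t+M}=O(q^{-1/3}o_t+\delta)$, so $o_L=O(\delta)$ for $L=3kM$. ∎

### 2.3. A criterion for percolation

**Lemma 2.** *Fix an integer $k\ge1$ and let $\varepsilon=q^{-k}$. Take $L$ from Lemma 1 with the exponents $k+1$ and $K=40(k+1)$, and put $\lambda=a_{L+1}/a_L$. For large $d$:*

1. *If $\lambda\le1-\varepsilon$, there is no percolation at $(s,b)$.*
2. *If $\lambda\ge1+\varepsilon$ and $s,b\le1/(1+\varepsilon)$, there is percolation at $((1+\varepsilon)s,(1+\varepsilon)b)$.*

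*Proof.* Put $Q=q^{k+1}$. Let $T$ be the smaller of $Q$ and the first $n$ with $a_n\ge Q^{39}$. For $L\le n<T$, Lemma 1 gives $a_{n+1}/a_n=\lambda+O(1/Q)$. Hence $a_n/\lambda^n$ lies between two positive constants for all $n\le T$.

In the first case it follows that $T=Q$ and $a_T<1$. By (6), $\chi_j\le\chi_{T-1}/(1-a_T)$ for all $j$, so the mean cluster size is finite.

In the second case $\lambda^Q\ge e^{q/2}$. Thus $T<Q$, and by (7),
$$a_T\ge Q^{39},\qquad E|S_T(0)|^2=O(Q^3a_T^2). \tag{13}$$

Say that a site *lies over* the point of $\mathbb Z^2$ given by its first two coordinates. By symmetry, at least a fraction $1/d$ of $a_T$ comes from sites that do not lie over $(0,0)$. So for some $\nu\ne(0,0)$, the sites over $\nu$ contribute at least
$$\frac{a_T}{d(2T+1)^2}\ge a_TQ^{-3}.$$
The same holds for the rotations of $\nu$ through right angles. These four vectors generate a square lattice $\mathcal S$.

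*Sprinkling.* Put $N=Q^{32}$ and $\eta=Q^{-3}$. For each directed bond $(\zeta,\zeta')$ of $\mathcal S$, take an independent extra configuration with site probability $\eta s$ and bond probability $\eta b$. Restrict it to the sites over points within sup-distance $T$ of $\zeta$, and the bonds between them.

Each element belongs to at most $4(2T+1)^2\le\varepsilon/\eta$ of these regions. It therefore suffices to find an infinite cluster in the union of $\omega$ and the extra configurations. We may assume that $\omega$ itself has none.

We grow a finite connected set $\mathcal K$ of elements, where a site is regarded as adjacent to its bonds. Let $\partial\mathcal K$ be the set of elements outside $\mathcal K$ and adjacent to it. Initially $\mathcal K$ is the $\omega$-cluster of the origin. With positive probability it has $N$ sites over $(0,0)$, and we then call this point reached.

At each stage we test an untested bond $(\zeta,\zeta')$ from a reached point to an unreached one. We add to $\mathcal K$ the elements of $\partial\mathcal K$ that are open in the extra configuration of this bond. We then add all elements joined to them through $\omega$-open elements. If $\mathcal K$ now has at least $N$ sites over $\zeta'$, the test succeeds and $\zeta'$ is reached. Given the past, $\omega$ always has its original law outside $\mathcal K\cup\partial\mathcal K$.

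We claim that each test succeeds with conditional probability at least $\frac34$. The reached set then dominates a cluster of supercritical bond percolation on $\mathcal S$, which proves the lemma.

*One starting site.* Condition on the past, and choose a set $U\subset\mathcal K$ of $N$ sites over $\zeta$. Let $\omega'$ be obtained from $\omega$ by resampling $\mathcal K\cup\partial\mathcal K$, so that $\omega'$ has the original product law. Mark every element independently with probability $\eta$. On $\partial\mathcal K$, within its region, we may realize the extra configuration as the set of marked $\omega'$-open elements.

For $x\in U$, consider the sites $y$ over $\zeta'$ that belong to $S_T(x)$ in $\omega'$. Count $y$ if the smallest $\omega'$-open path from $x$ to $y$ avoids $\partial\mathcal K$, or if its last element in $\partial\mathcal K$ is marked. Let $Z_x$ be the number of sites counted.

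Every counted site is in $\mathcal K$ after the test. Indeed, if $y$ was not in $\mathcal K$ already, the path has a last element in $\partial\mathcal K$, and this element is added. The remainder of the path lies outside $\mathcal K\cup\partial\mathcal K$, where $\omega'=\omega$.

We have $EZ_x\ge a_TQ^{-6}\ge2N$. By (13) and the Paley–Zygmund inequality, the indicator $I_x$ of $\{Z_x\ge N\}$ has mean at least $cQ^{-15}$ for a constant $c>0$.

*Many starting sites.* The variable $I_x$ is determined by the search to depth $T$ from $x$ in $\omega'$, with the marks of the examined elements. Two such searches can be coupled to independent ones until they examine a common element. When this happens, they have found sites at lattice distance at most two. Hence
$$\mathrm{Cov}(I_x,I_{x'})\le\sum_r\sum_{i,j<T}(t_i*t_j)(x'-x+r),$$
where $r$ runs over the lattice ball of radius two about $0$.

Sum this over $x'\in U$. By (6), a term with $\max(i,j)\ge R$ is at most $2^RQ^{78}\|w_R\|$. By (W2) we can fix $R$ so that these terms total at most $1$. The other terms total at most $(q+1)^2\chi_R^2=O(Q)$. Thus $\sum_xI_x$ has variance $O(QN)$, and Chebyshev's inequality gives
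$$P\Big(\sum_{x\in U}I_x=0\Big)=O(Q^{31}/N)=O(1/Q).$$
This proves the claim. ∎

We use the lemma in the following form. Put $\mu=qu$. Suppose that $\lambda=\Lambda(\mu,b)+O(\delta)$, where $q^{-k}\le\delta\to0$. Suppose also that $\Lambda-\mu$ and its first derivatives tend to zero uniformly on $[\frac12,2]\times[0,1]$. Then the critical curve is
$$\mu=\mu_*(b)+O(\delta),\qquad\text{where }\Lambda(\mu_*(b),b)=1. \tag{14}$$
Below this curve, apply part 1. Above it, apply part 2 at $(s,b)/(1+\varepsilon)$. The range $\mu<\frac12$ is settled by counting paths, and the range $\mu>2$ by lowering $s$.

### 2.4. The fcc and bcc lattices

Fix $n$. Consider the sets of $j$ distinct paths of length at most $n$ that start at $0$ and have a common end. Let $\Sigma_j$ be the sum, over these sets, of the probability that all $j$ paths are open. By inclusion–exclusion,
$$\chi_n=\Sigma_1-\Sigma_2+\Sigma_3-\cdots,$$
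and the error of any truncation is at most the first omitted term.

The union $\Gamma$ of such a set is a chain of blocks. Each block is a single bond or a 2-connected graph, and has an entry site and an exit site. If $\Gamma$ has $v$ sites and $e$ bonds, its probability is $u^{v-1}b^{e-v+1}$. By Möbius inversion, its coefficient in $a_n=\chi_n-\chi_{n-1}$ is the coefficient of $z^n$ in
$$\phi_\Gamma(z)=\sum_{F}(-1)^{e-|F|}z^{D_F}.$$
Here $F$ runs over the sets of bonds of $\Gamma$, $D_F$ is the distance between the two ends using $F$, and $z^\infty=0$.

Distances add along the chain, so $\phi$ is a product over blocks. A single bond has $\phi=z$. A cycle whose longer arc between entry and exit has length $\ell$ has $\phi=-z^\ell$.

Define the *weight* of a connected graph as $u^{v-1}$ times the number of its embeddings in the lattice, up to translation. It is at most the product of the weights of its blocks. A cycle of length $j$ has weight $O(q\,w_j(0))$.

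An *ear* is a new path joining two distinct old sites through new sites, if any. Adding an ear multiplies the weight by $O(1)$. A 2-connected graph is built by adding ears to any one of its bonds or 2-connected subgraphs.

On the fcc lattice, triangles have weight $O(1/d)$. Every other 2-connected graph contains a longer cycle and has weight $O(d^{-2})$. Up to $O(d^{-2})$, only paths and chains with a single triangle remain, and in particular $\Sigma_3=O(d^{-2})$. Each bond lies in $4(d-2)$ triangles, and each single bond of a chain can be attached in $q-O(1)$ ways. Hence
$$a_n=\mu^n\big[1-2(n-1)b/d\big]+O(d^{-2}),\qquad \lambda=\mu(1-2b/d)+O(d^{-2}).$$

The bcc lattice is bipartite and has $\frac12 6^d+O(4^d)$ squares (4-cycles) through a site. Put $\kappa=(3/4)^d$. Every 2-connected subgraph other than a square contains a cycle of length at least six or a copy of $K_{2,3}$. The former has weight $O((5/8)^d)$. The latter has weight at most
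$$u^4\sum_x\big(q^2w_2(x)\big)^3=u^4(8+1+1)^d=O\big((5/8)^d\big).$$
Chains with two squares have weight $O(\kappa^2)$, which is smaller still. The exit of a square is one of two adjacent corners or the opposite corner. Up to $O((5/8)^d)$, for $n\ge2$,
$$a_n=\mu^n\big[1-\kappa b\big(n-2+\tfrac12(n-1)\mu\big)\big],\qquad\lambda=\mu\big[1-\kappa b(1+\tfrac12\mu)\big].$$

Equation (14) with $k=1$ now gives both parts of (5).

### 2.5. The sc lattice

Put $\tau=1/\sigma$ and $m=\sigma u$. If $\Gamma$ uses $r$ axes, call $v-1-r\ge0$ its *order*. The $\binom dr$ copies obtained by an increasing relabeling of the axes contribute together a polynomial in $m$, $b$ and $\tau$. It has rational coefficients and is divisible by $\tau^{v-1-r}$.

An ear with $j$ new sites has $j+1$ steps. It uses each new axis at least twice, and some old axis at least once. It therefore raises the order by at least $j/2$. Thus a union of paths of length at most $n$ with common ends has
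$$v\le n+1+2\,\mathrm{order}.$$

A graph with boundedly many sites contains boundedly many paths. Consequently $\Sigma_j=O(\tau^k)$ for some fixed $j$, and
$$a_n=P_n(m,b,\tau)+O(\tau^k),$$
where the polynomial $P_n$ collects the graphs of order less than $k$. By Lemma 1, $P_n(m,b,0)=m^n$.

We can now apply (14) with $\Lambda=P_{L+1}/P_L$. Up to $O(\tau^k)$, the curve is the root $m_*$ of $P_{L+1}-P_L$ near $m=1$. At $(m,\tau)=(1,0)$ the $m$-derivative of this polynomial equals $1$ for every $b$. By the implicit function theorem, $m_*$ is analytic near $\tau=0$, uniformly in $b\in[0,1]$, and its Taylor coefficients are rational polynomials in $b$. They do not depend on $k$, since asymptotic expansions are unique. This proves the expansion to all orders.

It remains to find $m_*$ for $k=3$. The order of a chain is at least the sum of the orders of its blocks. A block is built from one bond by adding ears, so a block of order at most two has at most six sites.

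The lattice is bipartite and contains no $K_{2,3}$. The possible 2-connected blocks are therefore the square, of order one, and the hexagon and the domino, of order at least two. A domino is a pair of squares with one common bond.

We compute $\mathcal A(z)=\sum a_nz^n$, with each coefficient taken up to $O(\tau^3)$. Put
$$G=\frac1{1-mz},\qquad V=m^3b\Big(z^3+\frac{z^2}2\Big).$$

*Paths.* There are $q\sigma^{n-1}$ non-reversing walks of length $n$. A fraction $\tau^2+O(\tau^3)$ of them close a square at any one of the $n-3$ possible places. A fraction $O(\tau^3)$ close two squares or a longer loop. Paths thus contribute
$$(1+\tau)G-\tau-\tau^2m^4z^4G^2.$$

*One square.* There are $(\sigma^2-1)/2$ squares through a site, and the sum of $\phi$ over the three exits is $-2z^3-z^2$. Each of the two tails has $\sigma-1$ choices for its first step and $\sigma$ for each later one.

A further choice is excluded only if some axis has already been chosen twice. This occurs in a fraction $O(\tau)$ of the cases and then excludes $O(1)$ choices, so the relative error is $O(\tau^2)$. The contribution is
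$$-\tau V\,[(1-\tau)G+\tau]^2.$$

*Two squares.* Only the leading count is needed, and the contribution is $\tau^2V^2G^3$.

*One hexagon or domino.* The contribution is $\tau^2m^5Y(z)G^2$, where $Y$ is a polynomial of degree at most five. We need only $Y(1)$.

There are four ways to pair six cyclically ordered steps without pairing neighbors. Hence $2\sigma^3+O(\sigma^2)$ hexagons pass through a site. Each has five exits, with $\phi(1)=-1$.

There are $d\binom{q-2}2=\frac14\sigma^3+O(\sigma^2)$ dominoes per site, each with 30 choices of entry and exit. In 8 of these, the entry and exit lie in different squares and off the common bond. The graph is then a subdivided Wheatstone bridge. Of its four paths, the whole set, all four triples and one pair cover it, so $\phi(1)=-1+4-1=2$. In the other 22 cases there are three paths, all needed to cover the graph, so $\phi(1)=1$. Therefore
$$Y(1)=-10b+\tfrac14(16+22)b^2=-10b+\tfrac{19}2b^2.$$

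Now put $\Pi(z)=-\tau(1-3\tau)V+\tau^2(m^5Y-m^4z^4)$. Adding the four contributions and multiplying out gives
$$\big(1-mz-\Pi(z)\big)\big(\mathcal A(z)+\tau\big)=1+\tau-2\tau^2V+O(\tau^3). \tag{15}$$

Fix $b\in(0,1]$ and take $m=m_*$. Then $\lambda=1+O(\tau^3)$, and Lemma 1 gives $a_n=a_L+O(\tau^3)$ for $L\le n\le L+5$. The coefficient of $z^{L+5}$ in (15) yields $1-m-\Pi(1)=O(\tau^3)$, that is,
$$m=1+\tfrac32b\tau(1-3\tau)m^3+\tau^2\big(1+10b-\tfrac{19}2b^2\big)+O(\tau^3).$$
Substituting $m^3=1+\frac92b\tau+O(\tau^2)$, we obtain
$$m_*=1+\tfrac32b\tau+\big(1+\tfrac{11}2b-\tfrac{11}4b^2\big)\tau^2+O(\tau^3).$$
This identifies the coefficient polynomials and completes the proof of Theorem 1. ∎

## 3. Approximate equations

The bounds (1) approach each other in high dimensions. An approximation should therefore be judged by its position between them,
$$\psi=\frac{p_sp_b-p_{cb}}{p_{cs}-p_{cb}}\in[0,1].$$

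**Corollary.** *On the sc, fcc and bcc lattices, the critical curve and the hyperbola (3) both have $\psi\to p_b$ uniformly as $d\to\infty$. The line (2) has $\psi\to1$ for each fixed $p_b\in(0,1)$, and so lies strictly above the critical curve there for large $d$. On the sc lattice the critical curve is*
$$p_b(p_s+A)=B+\frac{11}{4\sigma^3}(p_b-p_{cb})(1-p_b)+O(\sigma^{-4}). \tag{16}$$

*Proof.* In (4) and (5), the first term that depends on $p_b$ is linear in $p_b$, and $p_{cb}\to0$. Hence $\psi=p_b+o(1)$ on the critical curve. Equation (3) says exactly that $\psi=(p_b-p_{cb})/(1-p_{cb})$.

Equation (2) says that $p_sp_b=p_{cs}(p_{cb}/p_{cs})^t$ with $t=\log p_b/\log p_{cb}$. Since $p_{cb}/p_{cs}\to1$, it gives $1-\psi\sim t\to0$.

Finally, (3) is the chord of the function $p_b\mapsto p_sp_b$. The quadratic polynomial in (4) exceeds its own chord by the term displayed in (16). ∎

Thus the hyperbola is correct through order $\sigma^{-2}$ and fails at order $\sigma^{-3}$. At fixed $p_sp_b$, every independent cycle carries one factor $p_b$. Single cycles give the linear term that Eq. (3) describes, and pairs of cycles give the curvature that it misses.

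Table 1 compares the equations with some of the simulations published in [3], using the pure thresholds listed there. The comparison is only an illustration, since (16) is asymptotic. The new term has no fitted parameter. It removes most of the discrepancy for $d=3$ and about half of it for $d=4$. For $d=2$ it overshoots.

**Table 1.** Critical values of $p_s$ on the sc lattice.

| $d$ | $p_b$ | Eq. (2) | Eq. (3) | Eq. (16) | Simulation [3] |
|---|---|---|---|---|---|
| 3 | 0.90 | 0.3404 | 0.3369 | 0.3385 | 0.3385(3) |
| 3 | 0.80 | 0.3757 | 0.3686 | 0.3716 | 0.3716(3) |
| 3 | 0.70 | 0.4202 | 0.4093 | 0.4136 | 0.4139(3) |
| 3 | 0.60 | 0.4782 | 0.4636 | 0.4688 | 0.4694(3) |
| 4 | 0.85 | 0.2274 | 0.2239 | 0.2249 | 0.2254(6) |
| 4 | 0.65 | 0.2885 | 0.2793 | 0.2814 | 0.2837(6) |
| 4 | 0.45 | 0.3997 | 0.3839 | 0.3867 | 0.3897(6) |

Equation (16) is specific to one family of lattices. The next result shows that some such restriction is necessary. Write $s_c(b)$ for the critical value of $p_s$, with $s_c=1$ for $b\le p_{cb}$.

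**Theorem 2.**

1. *There are two periodic planar lattices with the same $p_{cs}$, the same $p_{cb}$ and different critical curves.*
2. *Let $f:(0,1]\to[\frac12,1]$ be non-increasing, with $bf(b)$ non-decreasing. Then $f$ is a pointwise limit of the functions $s_c$ of periodic planar lattices.*

*Proof.* Replace each bond of a lattice by a finite network with two terminals. Let $h(s,b)$ be the probability that the network joins its terminals when these are open. The new lattice percolates at $(s,b)$ exactly when the old one does at $(s,h(s,b))$.

For part 1, start from the square lattice. The first network is the five-bond Wheatstone bridge. The second is the bridge with its middle bond replaced by another bridge. Then
$$h_1(s,1)=h_2(s,1)=1-(1-s)^2,\qquad h_1(1,\tfrac12)=h_2(1,\tfrac12)=\tfrac12 .$$
Both new lattices therefore have $p_{cb}=\frac12$ and the same $p_{cs}<1$.

Take $b<1$ close to $1$, and let $s$ be critical for the first lattice. By (1), $s\le p_{cs}/b$, so $h_1(s,b)\le1-(1-s)^2<b$. Hence $h_2(s,b)<h_1(s,b)$. By continuity there are $\beta>0$ and $s''<s<s'$ such that
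$$h_2(s',b)\le(1-\beta)^2h_1(s'',b),\qquad s'(1-\beta^4)\le s''.$$

On the square lattice, the factor $(1-\beta)^2$ amounts to deleting each half-bond with probability $\beta$. This isolates each site independently with probability $\beta^4$. Percolation of the second lattice at $(s',b)$ would thus imply percolation of the first at $(s'',b)$, which is false. So the curves differ.

For part 2 we use amplification in the manner of Moore and Shannon [15]. The quantity $sh$ is multiplicative for networks in series, and $1-h$ for networks in parallel. A path of $n$ bonds has $sh=(sb)^n$. A series of $n$ bundles, each made of $n$ parallel two-bond paths, has $sh=s^n(1-o(1))$.

Take $\lceil c^{-n}\rceil$ parallel copies of either network. As $n\to\infty$ this gives a switch: $h\to1$ if $sb>c$ (respectively $s>c$), and $h\to0$ under the opposite strict inequality.

For each $b_0$ in a finite set $\mathcal B\subset(0,1]$, put in series the switches for $sb>b_0f(b_0)$ and for $s>f(b_0)$. Put $r$ copies of each resulting network in parallel, and define
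$$f_{\mathcal B}(b)=\min_{b_0\in\mathcal B}f(b_0)\max(1,b_0/b).$$
Then $h\to0$ for $s<f_{\mathcal B}(b)$, and $\liminf h\ge1-2^{-r}$ for $s>f_{\mathcal B}(b)$. The two monotonicity assumptions give $f_{\mathcal B}=f$ on $\mathcal B$.

Place this network on the bonds of the triangular lattice, which has $p_{cs}=\frac12$. By (1) there is percolation if $sh>\frac12$, and none if $h$ is small. So for $b\in\mathcal B$, all limit points of $s_c(b)$ lie between $f(b)$ and $f(b)/(1-2^{-r})$.

Let $r\to\infty$, and let $\mathcal B$ increase to a dense set containing $1$. A diagonal sequence of lattices has $s_c\to f$ on that set. Since each $s_c$ is monotone and $f$ is continuous, the convergence holds everywhere. ∎

For periodic planar lattices with $p_{cs}\ge\frac12$, therefore, no formula in the pure thresholds can be uniformly accurate. On the cubic lattices of high dimension the law is given by Theorem 1. We have not estimated the constants in that theorem, and a rigorous bound of comparable accuracy in three dimensions remains an open problem.

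## References

1. J. M. Hammersley, *Math. Proc. Cambridge Philos. Soc.* **88**, 167 (1980).
2. M. Yanuka and R. Englman, *J. Phys. A* **23**, L339 (1990).
3. Yu. Yu. Tarasevich and S. C. van der Marck, *Int. J. Mod. Phys. C* **10**, 1193 (1999); arXiv:cond-mat/9906078.
4. L. Chayes and R. H. Schonmann, *Ann. Appl. Probab.* **10**, 1182 (2000).
5. R. M. Ziff and H. Gu, arXiv:0812.0181; C. R. Scullard, J. L. Jacobsen and R. M. Ziff, arXiv:2009.01913.
6. D. S. Gaunt, M. F. Sykes and H. Ruskin, *J. Phys. A* **9**, 1899 (1976); D. S. Gaunt and H. Ruskin, *J. Phys. A* **11**, 1369 (1978); S. Mertens and C. Moore, *J. Phys. A* **51**, 475001 (2018).
7. Y. Hu and P. Charbonneau, arXiv:2102.09682.
8. T. Hara and G. Slade, *Combin. Probab. Comput.* **4**, 197 (1995); R. van der Hofstad and G. Slade, arXiv:math/0401073.
9. M. Heydenreich and K. Matzke, arXiv:1912.04584.
10. M. Dickson and M. Heydenreich, arXiv:2309.08830.
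11. R. van der Hofstad and A. Nachmias, *J. Eur. Math. Soc.* **19**, 725 (2017).
12. G. R. Grimmett and J. M. Marstrand, *Proc. R. Soc. London A* **430**, 439 (1990).
13. N. Alon, I. Benjamini and A. Stacey, *Ann. Probab.* **32**, 1727 (2004).
14. G. R. Grimmett, *Percolation*, 2nd ed. (Springer, 1999); H. Kesten, *Percolation Theory for Mathematicians* (Birkhäuser, 1982).
15. E. F. Moore and C. E. Shannon, *J. Franklin Inst.* **262**, 191 (1956).
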